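\documentclass[a4paper]{amsart}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{\textbf{Claim}}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\sym}{\mathtt{S}}
\newcommand{\alt}{\mathtt{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Sharply $k$-transitive groups of homeomorphisms of the Menger curve}
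\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of homeomorphisms of a space $M$ is \emph{sharply $k$-transitive} if it acts freely and transitively on the $k$-tuples of distinct points of $M$. By work of Tits, the only continua on which a $\sigma$-compact locally compact group acts continuously and sharply $3$-transitively are the circle and the $2$-sphere. Carette and Dreesen asked whether every abstract sharply $3$-transitive group of homeomorphisms of a compact space becomes a topological group when it is identified with the space of triples.

We show that the answer is no, even for connected, locally connected spaces: for $k = 2, 3$, the Menger curve admits a non-split sharply $k$-transitive group of homeomorphisms, and this group has no non-discrete locally compact group topology. More generally, for $\Theta \leq \sym_k$, the Menger curve and the Cantor set admit sharply $\Theta$-transitive groups of homeomorphisms whenever some infinite set admits a sharply $\Theta$-transitive group of permutations. As a consequence, we determine the infinite compact metrisable spaces of dimension at most one with a sharply $2$- or $3$-transitive group of homeomorphisms.
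\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a topological space, and let $(M)^k$ be the space of $k$-tuples of distinct points of $M$. A group $G \leq \Homeo(M)$ is \emph{sharply $k$-transitive} if it acts freely and transitively on $(M)^k$. Each orbit map $G \to (M)^k$ is then a bijection, and so gives a topology on $G$. In the classical examples, such as the M\"{o}bius group of the Riemann sphere, this is a group topology. Carette and Dreesen asked whether this is automatic.

\begin{question}[{\cite[Question 1.5]{CD14}}] \label{q:CD}
Let $G$ be an abstract group acting sharply $3$-transitively by homeomorphisms on a compact space $M$. Is there a group topology on $G$ for which the action on $(M)^3$ is continuous and the orbit maps $G \to (M)^3$ are homeomorphisms?
\end{question}

For connected $M$, a positive answer would mean that $M$ is the circle or the $2$-sphere. We give a counterexample in which $M$ is the Menger curve. Our construction applies equally to the following more general notion, due to de la Nuez Gonz\'{a}lez and Sullivan.

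\begin{defn}[\cite{dlNS25}] \label{d:theta}
Let $\Theta$ be a subgroup of the symmetric group $\sym_k$.
\begin{enumerate}[label=(\roman*)]
\item A permutation group is \emph{sharply $\Theta$-transitive} if it is transitive on $k$-sets and the setwise stabiliser of a $k$-set acts faithfully on that set, inducing a permutation group isomorphic to $\Theta$.
\item The group $\Theta$ is \emph{robust} if no subgroup $\Omega \leq \Theta$ has a non-empty union of non-free orbits whose size is divisible by $|\Omega|$.
\end{enumerate}
\end{defn}

Sharp $\sym_k$-transitivity is the same as sharp $k$-transitivity. One checks directly that $\sym_2$, $\sym_3$ and the trivial subgroup of any $\sym_k$ are robust. So are the alternating groups $\alt_4$ and $\alt_5$ (see \cite{dlNS25}).

\subsection{Background: locally compact groups}

Tits proved that no infinite group is sharply $k$-transitive for $k \geq 4$ (\cite{Tit52}). He also showed that if a $\sigma$-compact locally compact group acts faithfully, continuously and $2$-transitively on a connected locally compact space, then the group is a Lie group and the space is a manifold, and he classified these actions (\cite{Tit55}; see \cite{Kra03} for a modern proof). The sharply $3$-transitive ones are the actions of $\PGL_2(\mathbb{R})$ and $\PGL_2(\mathbb{C})$ on their projective lines.

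Carette and Dreesen (\cite{CD14}) studied the same class of groups on arbitrary infinite compact spaces. They proved that there are no sharply $2$-transitive actions, and that every sharply $3$-transitive action on a disconnected space is an action on the boundary of a locally finite tree. Question \ref{q:CD} asks whether the topology on the group can be dropped from the hypotheses in the sharply $3$-transitive case.

\begin{rem} \label{r:twist}
For disconnected $M$, a counterexample can be obtained from the classical device of twisting by a field automorphism (see \cite{Ker74}). Let $K = \mathbb{F}_4((s))$, let $\varphi$ generate its Galois group over $\mathbb{F}_2((s))$, and let $\chi : K^\times \to \mathbb{Z}/2$ be the norm followed by a discontinuous homomorphism $\mathbb{F}_2((s))^\times \to \mathbb{Z}/2$. The maps $g \circ \varphi^{\chi(\det g)}$, for $g \in \PGL_2(K)$, form a sharply $3$-transitive group of homeomorphisms of the projective line, and they do not depend continuously on the image of $(0,1,\infty)$. This example is split and acts on a classical space. It does not decide whether new spaces can occur, and it says nothing about the connected case.
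\end{rem}

\subsection{Background: free constructions}

A sharply $2$-transitive group is \emph{split} if it has a non-trivial abelian normal subgroup, and a sharply $3$-transitive group is split if its point stabilisers are. The first non-split examples were given by Rips, Segev and Tent for $k = 2$ (\cite{RST17}; see also \cite{TZ16}) and by Tent for $k = 3$ (\cite{Ten16}). They are built by repeatedly adding a generator which joins two orbits of tuples. There are now many further examples, including linear ones (see for instance \cite{AA26}). For general $\Theta$, the situation on a pure set is as follows.

\begin{fact}[{\cite[Theorem A]{dlNS25}}] \label{f:robust}
There is a sharply $\Theta$-transitive group on an infinite set if and only if $\Theta$ is robust.
\end{fact}

We use the ``only if'' direction of this. We also take from \cite{dlNS25} the form of the acting group, which is obtained from $\Theta$ by adding letters that centralise its subgroups, and the counting argument of Lemma \ref{l:invariant}.

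\subsection{Background: the Menger curve}

A \emph{continuum} is a compact connected metrisable space. The \emph{Menger curve}, or Menger sponge, is the universal one-dimensional continuum. We need two classical results.

\begin{fact} \label{f:continua}
Let $M$ be a continuum.
\begin{enumerate}[label=(\roman*)]
\item (Anderson, \cite{And58}.) If $M$ is one-dimensional, locally connected and homogeneous, then $M$ is a circle or the Menger curve.
\item (Ungar, \cite{Ung75}.) If $\Homeo(M)$ is $2$-transitive, then $M$ is locally connected.
\end{enumerate}
\end{fact}

We present the Menger curve as a quotient of an inverse limit of graphs whose bonding maps have connected fibres. This point of view is due to Panagiotopoulos and Solecki (\cite{PS22}), following \cite{IS06}. The construction of homeomorphisms by matching finer and finer partitions into connected pieces goes back to Bing and Anderson (\cite{Bin52}, \cite{And58}). We need a version with a group action, punctures and labels, which we prove in full.

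\subsection{Main results}

\begin{thmx} \label{t:main}
Let $M$ be the Menger curve or the Cantor set, let $k \geq 1$ and let $\Theta \leq \sym_k$. Then $\Homeo(M)$ has a sharply $\Theta$-transitive subgroup if and only if $\Theta$ is robust. If $\Theta$ is trivial, the subgroup can be taken to be free.
\end{thmx}

The cases $\Theta = \sym_2, \sym_3$ give the following.

\begin{corx} \label{c:answer}
Let $M$ be the Menger curve or the Cantor set, and let $k = 2, 3$. Then $M$ has a non-split sharply $k$-transitive group of homeomorphisms which admits no non-discrete locally compact group topology. In particular, Question \ref{q:CD} has a negative answer, even for locally connected continua.
\end{corx}

This supplies the missing cases of a classification in dimension at most one.

\begin{corx} \label{c:classification}
Let $M$ be an infinite compact metrisable space of dimension at most one.
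\begin{enumerate}[label=(\roman*)]
\item $M$ has a sharply $2$-transitive group of homeomorphisms if and only if $M$ is the Cantor set or the Menger curve.
\item $M$ has a sharply $3$-transitive group of homeomorphisms if and only if $M$ is the Cantor set, the circle or the Menger curve.
\end{enumerate}
\end{corx}

We prove all three results in Section \ref{s:proofs}. No set-theoretic assumptions beyond ZFC are used.

\subsection{Structure of the paper}

In a free construction on a set, the values of a new generator can be chosen one at a time so as to avoid unwanted fixed points. A homeomorphism is determined by countably many of its values, and we need continuum many generators, so we must exclude fixed points in another way. We give the points of $M$ \emph{colours}, on which a large group $L$ acts with finite stabilisers, and we require each generator to act on colours as the corresponding letter of $L$ does, except at finitely many points. Fixed points of elements of infinite order can then only arise through these exceptions.

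Section \ref{s:notation} fixes notation. Section \ref{s:colours} defines \emph{flexible} coloured spaces, in which such generators always exist, and treats the Cantor set. In Section \ref{s:construction} we build a sharply $\Theta$-transitive group on any flexible coloured space. Section \ref{s:model} constructs a coloured continuum, and Section \ref{s:bricks}, which is the technical core of the paper, shows that it is flexible and is the Menger curve. These two sections are independent of Section \ref{s:construction}. We deduce the main results in Section \ref{s:proofs} and list some open questions in Section \ref{s:questions}.

\section{Notation and conventions} \label{s:notation}

Groups act on the right, and all spaces are Hausdorff. We write $\cont = 2^{\aleph_0}$. An action is \emph{$k$-sharp} if no non-trivial element fixes $k$ distinct points. Throughout Sections \ref{s:colours}--\ref{s:bricks} we fix $k \geq 1$ and $\Theta \leq \sym_k$, and we let $A_0$ be a $k$-set with the natural action of $\Theta$.

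A \emph{graph} is a set with a reflexive symmetric relation $\sim$, called adjacency. Two subsets are \emph{adjacent} if some element of one is adjacent to some element of the other. Connected sets are non-empty by convention.

For a finite set $D$, the \emph{star} $S(D)$ is the graph with vertices $o$ and $(d,i)$, for $d \in D$ and $i \geq 1$, and with edges $o \sim (d,1)$ and $(d,i) \sim (d,i+1)$. A bijection $\beta : D \to D'$ induces an isomorphism $s \mapsto s\beta$ of stars. In particular, a group acting on $D$ acts on $S(D)$.

Let $X$ be a locally compact space with a continuous surjection onto the discrete set $S(A_0)$ whose fibres are compact and metrisable. We write $\widehat{X} = X \sqcup A_0$ for the compact metrisable space in which a basic neighbourhood of $a \in A_0$ consists of $a$ and the fibres over $(a,i)$ for all $i \geq r$, for some $r$.

\section{Coloured spaces} \label{s:colours}

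\subsection{The group of colours}

Let $\mathcal{T}$ be a set of letters $t_{\Omega,\xi}$, one for each subgroup $\Omega \leq \Theta$ and each $\xi \in 2^\N$. For $t = t_{\Omega,\xi}$ we write $\Omega_t = \Omega$. Let
\[
L = \langle\, \Theta, \mathcal{T} \mid t\omega = \omega t \text{ for } t \in \mathcal{T},\ \omega \in \Omega_t \,\rangle .
\]
For $T \sub \mathcal{T}$, let $L_T$ be the subgroup generated by $\Theta$ and $T$. Killing the letters outside $T$ retracts $L$ onto $L_T$, so $L_T$ has the analogous presentation. We use the following standard consequences (see \cite[Chapter IV]{LS77} and \cite[Chapter I]{Ser80}).

\begin{fact} \label{f:L} Let $T \sub \mathcal{T}$.
\begin{enumerate}[label=(\roman*)]
\item \label{i:hnn} For $t \notin T$, the group $L_{T \cup \{t\}}$ is the HNN extension of $L_T$ in which $t$ centralises $\Omega_t$. If $T \sub T_1$ and $t \notin T_1$, then $L_{T \cup \{t\}} \cap L_{T_1} = L_T$.
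\item \label{i:tree} $L_T$ acts without inversions on a tree, with the conjugates of $\Theta$ as vertex stabilisers. Hence every finite subgroup of $L_T$ is conjugate in $L_T$ into $\Theta$. The centraliser of an element of infinite order preserves its axis, and so is countable.
\end{enumerate}
\end{fact}

The next lemma uses the familiar trick which embeds a free group of rank $\cont$ in a countable product of finite groups.

\begin{lem} \label{l:quotients}
There are non-trivial finite groups $\Gamma_n$ and homomorphisms $L \to \Gamma_n$, $h \mapsto h_n$, for $n \geq 1$, each injective on $\Theta$, such that every $h \neq 1$ satisfies $h_n \neq 1$ for all large $n$.
\end{lem}
\begin{proof}
Define $L^{(n)}$ in the same way as $L$, but with $\xi$ ranging over binary words of length $n$. This is the fundamental group of a finite graph of finite groups, so it is virtually free and hence residually finite. Let $\Gamma_n$ be a finite quotient of $L^{(n)}$ into which the ball of radius $n$ injects, where the generators are the letters and the elements of $\Theta$. Truncating each $\xi$ gives a homomorphism $L \to L^{(n)} \to \Gamma_n$.

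Let $h \neq 1$, and take a finite $T$ with $h \in L_T$. For large $n$, truncation is injective on $T$, and hence on $L_T$. The image of $h$ in $L^{(n)}$ is then non-trivial, and its length is bounded independently of $n$.
\end{proof}

Let $Z = \prod_n \Gamma_n / \bigoplus_n \Gamma_n$, a group of cardinality $\cont$. We write $[\gamma] \in Z$ for the class of a sequence $\gamma$. By Lemma \ref{l:quotients}, we may regard $L$ as a subgroup of $Z$.

\subsection{Flexibility}

\begin{defn} \label{d:coloured}
A \emph{coloured space} is a compact metrisable space $M \supseteq A_0$, with an action of $\Theta$ by homeomorphisms extending the action on $A_0$, and with a map $\zeta$ from $M \setminus A_0$ to the non-empty finite subsets of $Z$, such that:
\begin{enumerate}[label=(\roman*)]
\item \label{i:free} $\Theta$ acts freely on $M \setminus A_0$;
\item \label{i:equivariant} $\zeta(x\theta) = \zeta(x)\theta$ for all $x \in M \setminus A_0$ and $\theta \in \Theta$;
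\item \label{i:singletons} for each $z \in Z$ there is $x$ with $\zeta(x) = \{z\}$.
\end{enumerate}
\end{defn}

Note that a coloured space has cardinality $\cont$.

\begin{defn} \label{d:flexible}
A coloured space $M$ is \emph{flexible} if the following holds. Let $t \in \mathcal{T}$ and $\Omega = \Omega_t$. Let $D, D' \sub M$ be finite $\Omega$-invariant sets containing $A_0$, and let $\beta : D \to D'$ be an $\Omega$-equivariant bijection. Then $\beta$ extends to a homeomorphism $g$ of $M$ which commutes with $\Omega$ and satisfies
\[
\zeta(xg) = \zeta(x)t \quad \text{for all } x \in M \setminus D.
\]
\end{defn}

\subsection{The Cantor set}

The following proof is a simple model for Sections \ref{s:model} and \ref{s:bricks}.

\begin{prop} \label{p:cantor}
There is a flexible coloured space homeomorphic to the Cantor set.
\end{prop}
\begin{proof}
Let $X = S(A_0) \times 2^\N \times \prod_n \Gamma_n$, where $\theta \in \Theta$ acts naturally on the first factor, trivially on the second, and on $\Gamma_n$ by right multiplication by $\theta_n$. Then $M = \widehat{X}$ is a Cantor set, and $\zeta(s,c,\gamma) = \{[\gamma]\}$ makes it a coloured space.

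Let $t$, $\Omega$ and $\beta : D \to D'$ be as in Definition \ref{d:flexible}. For each $d \in D$, choose a strictly decreasing basis $V_1(d) \supsetneq V_2(d) \supsetneq \cdots$ of clopen neighbourhoods, such that $V_i(d\omega) = V_i(d)\omega$ for $\omega \in \Omega$, and such that the sets $V_1(d)$ are disjoint and do not cover $M$. Put $U_o = M \setminus \bigcup_d V_1(d)$ and $U_{(d,i)} = V_i(d) \setminus V_{i+1}(d)$. These are non-empty compact open subsets of $X$. Define sets $U'_s$ for $s \in S(D')$ in the same way.

Let $s \in S(D)$, with stabiliser $\Omega_s$. For some $N \geq 1$ we have
\[
U_s = C \times \prod_{n > N} \Gamma_n, \qquad U'_{s\beta} = C' \times \prod_{n > N} \Gamma_n,
\]
where $C$ and $C'$ are Cantor sets on which $\Omega_s$ acts freely. Both actions have clopen fundamental domains, so there is an $\Omega_s$-equivariant homeomorphism $C \to C'$. Let $g : U_s \to U'_{s\beta}$ be its product with right multiplication by $(t_n)_{n > N}$. This is $\Omega_s$-equivariant, as $t$ centralises $\Omega$. Do this for one $s$ in each $\Omega$-orbit, extend equivariantly, and put $g = \beta$ on $D$. The resulting map is as required.
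\end{proof}

\section{Constructing sharply $\Theta$-transitive groups} \label{s:construction}

In this section $\Theta$ is robust and $M$ is a flexible coloured space.

\begin{lem} \label{l:invariant}
Let $\Omega \leq \Theta$, and let $A \sub M$ be an $\Omega$-invariant $k$-set. Then $\Omega$ acts freely on $A_0 \setminus A$, and there is an $\Omega$-equivariant bijection $A \to A_0$.
\end{lem}
\begin{proof}
Let $R$ be the union of the non-free orbits of $\Omega$ in $M$, so $R \sub A_0$. Modulo $|\Omega|$ we have $|A \cap R| \equiv |A| = |A_0| \equiv |R|$. Thus $|\Omega|$ divides $|R \setminus A|$, and $R \sub A$ by robustness. So $A$ and $A_0$ each consist of $R$ and the same number of free orbits.
\end{proof}

\begin{defn}
Let $T \sub \mathcal{T}$ and $E \sub M$. An action of $L_T$ on $M$ by homeomorphisms, extending the action of $\Theta$, is \emph{admissible with exceptional set $E$} if:
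\begin{enumerate}[label=(\roman*)]
\item it is $k$-sharp;
\item $E$ is $L_T$-invariant and contains $A_0$;
\item $\zeta(xh) = \zeta(x)h$ for all $x \in M \setminus E$ and $h \in L_T$.
\end{enumerate}
\end{defn}

\begin{prop} \label{p:step}
Let $\kappa < \cont$ be an infinite cardinal. Suppose we are given an admissible action of $L_T$ with exceptional set $E$, where $|T|, |E| \leq \kappa$, and a $k$-set $A \sub M$. Then the action extends to an admissible action of some $L_{T'}$ with exceptional set $E' \supseteq E$, where $|T'|, |E'| \leq \kappa$, in which $A$ and $A_0$ lie in the same orbit.
\end{prop}
\begin{proof}
Write $G = L_T$. We may assume that $A$ is not in the $G$-orbit of $A_0$. By $k$-sharpness, the setwise stabiliser $\Omega$ of $A$ in $G$ is finite. By Fact \ref{f:L}\ref{i:tree}, after replacing $A$ by a translate we have $\Omega \leq \Theta$. After adding $AG$ to $E$, we also have $A \sub E$.

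We first choose a letter. Let $Z_E \sub Z$ be the union of the sets $\zeta(x)$ for $x \in E \setminus A_0$. The set $L \cap Z_E^{-1}Z_E$ has cardinality at most $\kappa$, so it lies in $L_{T_1}$ for some $T_1 \supseteq T$ with $|T_1| \leq \kappa$. Choose $t \notin T_1$ with $\Omega_t = \Omega$, and put $T' = T \cup \{t\}$ and $G' = L_{T'}$. By Fact \ref{f:L}\ref{i:hnn},
\begin{equation} \label{e:letter}
G' \cap Z_E^{-1} Z_E \sub G.
\end{equation}

Next we choose images for the points of $A_0 \setminus A$. By Lemma \ref{l:invariant}, this set is a union of $r \geq 0$ free $\Omega$-orbits. As $|G'|, |Z_E| < \cont$, there are $z_1, \dots, z_r \in Z$ such that the cosets $z_iG'$ are distinct and disjoint from $Z_E$. Choose $f_i \in M$ with $\zeta(f_i) = \{z_i\}$, and let $F = \bigcup_i f_i\Omega$. Then $F$ consists of $r$ free $\Omega$-orbits, and $F \cap E = \varnothing$.

Put $D = A \cup A_0$ and $D' = A_0 \cup F$. By Lemma \ref{l:invariant}, there is an $\Omega$-equivariant bijection $\beta : D \to D'$ sending $A$ onto $A_0$ and $A_0 \setminus A$ onto $F$. Let $t$ act as the homeomorphism given by flexibility. This extends the action to $G'$. With $E' = (E \cup F)G'$, every requirement is clear except $k$-sharpness.

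Suppose that some $w \in G' \setminus \{1\}$ fixes a $k$-set $B$ pointwise. Then $w$ is not conjugate into $G$. After conjugating, we may assume that
\[
w = t^{\varepsilon_1} h_1 \cdots t^{\varepsilon_m} h_m \qquad (m \geq 1,\ \varepsilon_i = \pm 1,\ h_i \in G)
\]
is cyclically reduced. That is, reading indices modulo $m$, there is no $i$ with $h_i \in \Omega$ and $\varepsilon_{i+1} = -\varepsilon_i$. By Britton's lemma, no subword of the periodic word $\cdots www \cdots$ which contains $t^{\pm1}$ represents an element of $G$. In particular $w$ has infinite order.

Let $x \in B$. Define a periodic sequence of points by $x_1 = x$, $y_i = x_i t^{\varepsilon_i}$ and $x_{i+1} = y_i h_i$, for $i \in \mathbb{Z}$.

\begin{claim*}
For all $i$, we have $x_i \in A$ if $\varepsilon_i = 1$, and $y_i \in A$ if $\varepsilon_i = -1$.
\end{claim*}
\begin{proof}[Proof of claim]
Call $x_i \mapsto y_i$ a \emph{$t$-move} and $y_i \mapsto x_{i+1}$ a \emph{$G$-move}. A $t$-move is \emph{singular} if it applies $t$ to a point of $D$ or $t^{-1}$ to a point of $D'$. A $G$-move is singular if it starts, and hence ends, in $E$. All other moves are \emph{regular}. Both endpoints of a singular move lie in $E \cup F$. Both endpoints of a regular move lie outside $A_0$, and the move multiplies $\zeta$ on the right by the element applied.

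If every move were regular, then $\zeta(x)w = \zeta(x)$. This is impossible, as $\zeta(x)$ is finite and non-empty and $w$ has infinite order. So every regular move belongs to a finite maximal run of consecutive regular moves. Consider such a run, from $p$ to $p'$, and let $u \in G'$ be the product of the elements applied along it. Then $p, p' \in (E \cup F) \setminus A_0$ and $\zeta(p') = \zeta(p)u$. By the choice of the $z_i$, either $p$ and $p'$ both lie in $E$, or they lie in the same $\Omega$-orbit in $F$.

Suppose the latter, say $p' = p\omega$. As $\zeta(p)$ is a singleton, we have $u = \omega$. So the run contains no $t$-move, and consists of a single $G$-move with $h_i = \omega$. The $t$-moves before and after it are singular. As $F \cap D = \varnothing$, this forces $\varepsilon_i = 1$ and $\varepsilon_{i+1} = -1$, contradicting that $w$ is cyclically reduced.

Thus every maximal run has both endpoints in $E$. By \eqref{e:letter} its product lies in $G$, so it contains no $t$-move. Hence all $t$-moves are singular. None of them has an endpoint in $F$, since the $G$-move at that endpoint would be a maximal run with an endpoint in $F$. The claim follows.
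\end{proof}

Apply the claim to all $k$ points of $B$. The image of $B$ just before the $i$th $t$-move and its image just after are then $A$ and $A_0$ if $\varepsilon_i = 1$, and $A_0$ and $A$ if $\varepsilon_i = -1$. If $\varepsilon_i = \varepsilon_{i+1}$, then $h_i$ sends one of $A, A_0$ to the other, which we have excluded. So the signs alternate, and there is $i$ with $\varepsilon_i = -1$ and $\varepsilon_{i+1} = 1$. Then $h_i$ stabilises $A$, so $h_i \in \Omega$. This again contradicts that $w$ is cyclically reduced.
\end{proof}

\begin{prop} \label{p:group}
For some $T \sub \mathcal{T}$, the group $L_T$ has a sharply $\Theta$-transitive action on $M$ by homeomorphisms which extends the action of $\Theta$.
\end{prop}
\begin{proof}
The action of $L_\varnothing = \Theta$ is admissible with exceptional set $A_0$. Enumerate the $k$-sets of $M$ in order type $\cont$ and apply Proposition \ref{p:step} to each in turn. At limit stages take the unions of the sets of letters, of the actions and of the exceptional sets; this preserves admissibility. At stage $\alpha < \cont$, the set of letters and the exceptional set have cardinality at most $|\alpha| + \aleph_0 < \cont$, so the induction can continue.

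The union of all these actions is $k$-sharp and transitive on $k$-sets. The setwise stabiliser of $A_0$ is finite and contains $\Theta$, so it equals $\Theta$ by Fact \ref{f:L}\ref{i:tree}.
\end{proof}

\section{A coloured continuum} \label{s:model}

\subsection{A tower of graphs}

Let $K$ be a locally finite graph. We form a new graph $K^\ast$ as follows. Keep the vertices of $K$, and delete the edges between distinct vertices. For each \emph{ordered} pair $(v,w)$ of distinct adjacent vertices of $K$ and each $j \in \{1,2,3,4\}$, add a path
\[
v \sim [v,w,j]^- \sim [v,w,j]^+ \sim w.
\]
We call this path the $j$th \emph{link} from $v$ to $w$, and we call its two new vertices its \emph{tail} and its \emph{head} respectively. The projection $K^\ast \to K$ fixes the old vertices, and sends the tail to $v$ and the head to $w$.

Define
\[
K_0 = S(A_0), \qquad K_{n+1} = K_n^\ast \times \{0,1\} \times \Gamma_{n+1},
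\]
where two vertices of $K_{n+1}$ are adjacent exactly when their first coordinates are adjacent. (Recall that adjacency is reflexive.) The group $\Theta$ acts on $K_0$, and inductively on $K_n^\ast$ and on $K_{n+1}$ by $[v,w,j]^\pm\theta = [v\theta,w\theta,j]^\pm$ and $(u,b,\gamma)\theta = (u\theta, b, \gamma\theta_{n+1})$. The projection $K_{n+1} \to K_n^\ast \to K_n$ is equivariant and has the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item \label{K1} It preserves adjacency, its fibres are finite and connected, and every adjacent pair in $K_n$ is the image of an adjacent pair.
\item \label{K2} If two adjacent vertices of $K_{n+1}$ have distinct images in $K_n$, then their first coordinates are the tail and the head of a link, in some order.
\end{enumerate}

Let $X = \varprojlim K_n$, a zero-dimensional locally compact space. Write $x \sim y$ if the images of $x$ and $y$ are adjacent in every $K_n$. This is a closed relation. For $n \geq 1$, let $\pi_n(x) \in \Gamma_n$ be the last coordinate of the image of $x$ in $K_n$.

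An \emph{$n$-cell} is the preimage in $X$ of a vertex of $K_n$. A compact open set $U \sub X$ is a finite union of $n$-cells for all large $n$, and we then identify it with a set of vertices of $K_n$. We call $U$ \emph{connected} if this set induces a connected subgraph. By \ref{K1}, this does not depend on $n$, and two unions of $n$-cells are adjacent in $K_n$ if and only if they are adjacent in $X$.

\begin{lem} \label{l:classes}
The relation $\sim$ on $X$ is an equivalence relation whose classes have at most two elements. Moreover, $x \not\sim x\theta$ for all $x \in X$ and $\theta \in \Theta \setminus \{1\}$.
\end{lem}
\begin{proof}
Suppose that $x \sim y$ and $x \sim y'$, with $x, y, y'$ distinct. Take $n$ such that their images $v, w, w'$ in $K_n$ are distinct. By \ref{K2}, the image of $x$ in $K_n^\ast$ is a new vertex both of a link joining $v$ and $w$ and of a link joining $v$ and $w'$. This is impossible, which proves the first statement.

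If $\theta \neq 1$, then $x$ and $x\theta$ have distinct images in $K_1$, as $\theta_1 \neq 1$. Since $\theta$ sends tails to tails and heads to heads, \ref{K2} gives $x \not\sim x\theta$.
\end{proof}

\subsection{The quotient space}

Extend $\sim$ to $\widehat{X} = X \sqcup A_0$ by making each point of $A_0$ a class. The relation remains closed, since adjacent points lie in adjacent $0$-cells. So $M = \widehat{X}/{\sim}$ is compact and metrisable. Let $q : \widehat{X} \to M$ be the quotient map, and regard $A_0$ as a subset of $M$. For $p \in M \setminus A_0$, put
\[
\zeta(p) = \{\, [(\pi_n(x))_{n \geq 1}] \mid x \in q^{-1}(p) \,\},
\]
and let $V_n(p)$ be the union of the one or two $n$-cells meeting $q^{-1}(p)$. The sets $V_n(p)$ are connected and form a neighbourhood basis of $q^{-1}(p)$.

\begin{lem} \label{l:continuum}
$M$ is a coloured space, and a one-dimensional locally connected continuum.
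\end{lem}
\begin{proof}
Condition \ref{i:free} of Definition \ref{d:coloured} follows from Lemma \ref{l:classes}, and \ref{i:equivariant} holds because $\pi_n(x\theta) = \pi_n(x)\theta_n$. For \ref{i:singletons}, let $\gamma \in \prod_n \Gamma_n$, and define $v_n \in K_n$ by $v_0 = o$ and $v_{n+1} = (v_n, 0, \gamma_{n+1})$. By \ref{K2}, the point $x = (v_n)_n$ is adjacent only to itself, so $\zeta(q(x)) = \{[\gamma]\}$.

If $U \sub X$ is a connected compact open set, then $q(U)$ is topologically connected: a partition of $q(U)$ into two closed sets would give a partition of $U$ into two non-adjacent compact open sets. Hence $q(X)$ is connected, and so is its closure $M$. The sets $q(V_n(p))$ form a basis of connected neighbourhoods of $p \notin A_0$, and the images of the basic neighbourhoods of $a \in A_0$ do the same for $a$. Finally, $q$ is a closed map from a zero-dimensional compact metrisable space with fibres of size at most two. So $\dim M \leq 1$ by Hurewicz's theorem on dimension-raising maps (\cite[Theorem 1.12.2]{Eng78}), and equality holds as $M$ is a continuum with more than one point.
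\end{proof}

\subsection{Punctures}

For a finite set $D$ with $A_0 \sub D \sub M$, let $X_D = \widehat{X} \setminus q^{-1}(D)$. This is an open subset of $X$ and a union of $\sim$-classes. The next lemma shows that on a large scale it has the shape of a star, whichever points have been removed.

\begin{lem} \label{l:star}
Let $\Omega \leq \Theta$, and let $D \supseteq A_0$ be a finite $\Omega$-invariant subset of $M$. There is a partition $(U_s)_{s \in S(D)}$ of $X_D$ into connected compact open sets such that:
\begin{enumerate}[label=(\roman*)]
\item $U_{s\omega} = U_s\omega$ for all $\omega \in \Omega$;
\item $U_s$ and $U_{s'}$ are adjacent if and only if $s \sim s'$;
\item \label{i:converge} for $d \in D$ and a sequence $(x_j)$ in $X_D$, we have $q(x_j) \to d$ if and only if, for each $r$, almost all $x_j$ lie in $\bigcup_{i \geq r} U_{(d,i)}$.
\end{enumerate}
\end{lem}
\begin{proof}
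Let $C_r$ be the union of the $0$-cells $o$ and $(a,i)$ with $i \leq r$. Choose $r \geq 1$ with $q^{-1}(D \setminus A_0) \sub C_{r-1}$. For $a \in A_0$, let $U_{(a,i)}$ be the $0$-cell $(a, r+i)$.

In the rest of the proof, $d$ ranges over $D \setminus A_0$. As $\sim$ is closed and the sets $q^{-1}(d)$ are distinct classes, by compactness we may choose $1 \leq n_1 < n_2 < \cdots$ such that:
\begin{itemize}
\item the sets $V_{n_1 - 1}(d)$ are pairwise non-adjacent;
\item every point adjacent to $V_{n_{i+1}}(d)$ lies in $V_{n_i}(d)$.
\end{itemize}
Put
\[
U_o = C_r \setminus \bigcup_d V_{n_1}(d), \qquad U_{(d,i)} = V_{n_i}(d) \setminus V_{n_{i+1}}(d).
\]
Properties (i) and (iii) are clear.

A connected union of $(n-1)$-cells stays connected if we remove at most two $n$-cells from each of its $(n-1)$-cells. Indeed, adjacency in $K_n$ depends only on the first coordinate, and each first coordinate is shared by $2|\Gamma_n| \geq 4$ vertices. Hence all the sets $U_s$ are connected.

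As $V_{n_i}(d)$ is connected, $U_{(d,i)}$ is adjacent to $V_{n_{i+1}}(d)$. It is not adjacent to $V_{n_{i+2}}(d)$, so it is adjacent to $U_{(d,i+1)}$. In the same way $U_o$ is adjacent to $U_{(d,1)}$. It is also adjacent to $U_{(a,1)}$, as it contains the $0$-cell $(a,r)$. The choices of $r$ and of the $n_i$ exclude all adjacencies not present in $S(D)$.
\end{proof}

\section{Bricks and matchings} \label{s:bricks}

In this section we show that the coloured space $M$ of Section \ref{s:model} is flexible. We build the required homeomorphisms by a back-and-forth argument on partitions. The pieces of these partitions must stay connected when they are cut up according to the values of the maps $\pi_n$.

\subsection{Bricks}

\begin{defn} \label{d:brick}
Let $U \sub X$ be a compact open set equipped with an integer $N \geq 0$, called its \emph{depth}. For $m \geq N$, the \emph{$m$-slices} of $U$ are the sets
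\[
U[c] = \{\, x \in U \mid (\pi_{N+1}(x), \dots, \pi_m(x)) = c \,\}, \qquad c \in \Gamma_{N+1} \times \cdots \times \Gamma_m .
\]
(So $U$ is its own $N$-slice.) We call $U$ a \emph{brick} if all its slices are connected and any two of them are adjacent. Two bricks are \emph{compatible} if either they are not adjacent, or every slice of one is adjacent to every slice of the other.

A \emph{brick partition} of $X_D$ is a partition into pairwise compatible bricks.
\end{defn}

In a brick partition each brick is adjacent to only finitely many others, which we call its \emph{neighbours}. This is because the points adjacent to a compact subset of $X_D$ form a compact subset of $X_D$.

\begin{lem} \label{l:bricks} \hfill
\begin{enumerate}[label=(\roman*)]
\item \label{i:criterion} Let $U, W$ be finite unions of $m$-cells, with depths at most $m$. Then the conditions on slices in Definition \ref{d:brick} need only be checked for $m$-slices.
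\item \label{i:cells} A connected union of $m$-cells, with depth $m$, is a brick, and any two such bricks are compatible.
\item \label{i:depths} Suppose that $X_D$ is partitioned into connected compact open sets. Give each piece any depth $N$ such that it and all pieces adjacent to it are unions of $N$-cells. The result is a brick partition.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{i:criterion}: Let $R$ be a finite set of vertices of $K_n$, with preimage $R^\ast$ in $K_n^\ast$. The part of $R$ on which $\pi_{n+1} = \gamma$ is $R^\ast \times \{0,1\} \times \{\gamma\} \sub K_{n+1}$. It is connected if $R$ is. If $R_1$ and $R_2$ are adjacent, then any such part of $R_1$ is adjacent to any such part of $R_2$; this includes the case $R_1 = R_2 \neq \varnothing$. By induction, the conditions pass from $m$-slices to $n$-slices for all $n \geq m$. They then hold for all slices, since every slice is a union of $n$-slices for each large $n$.

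\ref{i:cells}: This is a special case of \ref{i:criterion}.

\ref{i:depths}: Each piece is a brick by \ref{i:cells}. Let $U, W$ be adjacent pieces of depths $N \leq N'$. By \ref{i:cells} they would be compatible if $W$ had depth $N$. Each slice of $W$ for the depth $N'$ contains a slice for the depth $N$, so they are compatible.
\end{proof}

\subsection{Refining a matching}

Fix $t$, $\Omega$ and $\beta : D \to D'$ as in Definition \ref{d:flexible}. We let $\Omega$ act on bricks, preserving depths.

\begin{defn}
A \emph{matching} consists of $\Omega$-invariant brick partitions of $X_D$ and of $X_{D'}$, together with an $\Omega$-equivariant bijection $U \mapsto U'$ between them which preserves depth, adjacency and non-adjacency. We call $U$ and $U'$ \emph{partners}.
\end{defn}

We refine matchings by two operations. The first is \emph{slicing} a brick $U$ of depth $N$. For each $V$ in the $\Omega$-orbit of $U$, we replace $V$ and $V'$ by their $(N+1)$-slices, each with depth $N+1$, and we set
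\[
V[\gamma]' = V'[\gamma t_{N+1}] \qquad (\gamma \in \Gamma_{N+1}).
\]
The result is a matching. Indeed, by Definition \ref{d:brick} we obtain brick partitions, in which two bricks are adjacent exactly when the old bricks containing them are. Equivariance holds because $V[\gamma]\omega = (V\omega)[\gamma\omega_{N+1}]$ and $t$ centralises $\Omega$. Note that the new bricks have trivial stabiliser in $\Omega$, as $\Theta$ embeds in $\Gamma_{N+1}$.

The second operation is \emph{splitting}, given by the next lemma. This is where we use the four parallel links and the factor $\{0,1\}$ in the definition of $K_{n+1}$.

\begin{lem} \label{l:split}
Let $U \sub X_D$ be a brick of a matching, with trivial stabiliser in $\Omega$, and let $U = U_0 \sqcup U_1$. Suppose that replacing each $U\omega$ by $U_0\omega$ and $U_1\omega$, with unchanged depth, gives a brick partition. Then there is a partition $U' = U'_0 \sqcup U'_1$ such that the corresponding replacement in $X_{D'}$ gives a matching, with $U_i\omega$ and $U'_i\omega$ as partners. The same holds with the two sides exchanged.
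\end{lem}
\begin{proof}
For a brick $V = U\omega$ put $V_i = U_i\omega$, and for any other brick $V$ put $V_0 = V$ and $V_1 = \varnothing$. For neighbours $V, W$, let
\[
P(V,W) = \{\, (i,i') \in \{0,1\}^2 \mid V_i \text{ is adjacent to } W_{i'} \,\}.
\]
This set is non-empty, we have $P(V\omega,W\omega) = P(V,W)$, and $P(W,V)$ is the transpose of $P(V,W)$. For each non-empty $P \sub \{0,1\}^2$, fix a surjection $e_P : \{1,2,3,4\} \to P$.

Choose $m$ such that $U'$ and its neighbours have depth at most $m$ and are unions of $m$-cells. We define a function $f$, with values in $\{0,1\}$, on the $(m+1)$-cells $(u,b,\gamma)$ contained in $\bigcup_\omega U'\omega$.
\begin{itemize}
\item Suppose that $u$ is the tail or head of the $j$th link from $v$ to $w$, where $v$ and $w$ lie in distinct bricks $V'$ and $W'$. Write $e_{P(V,W)}(j) = (i,i')$. Let $f(u,b,\gamma) = i$ if $u$ is the tail, and $f(u,b,\gamma) = i'$ if $u$ is the head.
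\item In all other cases, let $f(u,b,\gamma) = b$.
\end{itemize}
The function $f$ is $\Omega$-invariant. For $V'$ in the orbit of $U'$ put $V'_i = V' \cap f^{-1}(i)$, and for any other brick put $V'_0 = V'$ and $V'_1 = \varnothing$. By invariance and Lemma \ref{l:bricks}\ref{i:criterion}, it suffices to examine the $(m+1)$-slices $U'_i[c\gamma]$, where $U'[c]$ is an $m$-slice of $U'$ and $\gamma \in \Gamma_{m+1}$.

\emph{Each $U'_i[c\gamma]$ is connected.} It contains $(u,i,\gamma)$ whenever $u$ is a vertex of $U'[c]$ or lies on a link joining two such vertices. These cells form a connected set, because $U'[c]$ is connected. Every other cell of $U'_i[c\gamma]$ is adjacent to $(v,i,\gamma)$, where $v \in U'[c]$ is its image in $K_m$.

\emph{Any two sets $U'_i[c\gamma]$ and $U'_{i'}[c'\gamma']$ are adjacent.} Take adjacent vertices $v \in U'[c]$ and $w \in U'[c']$ of $K_m$. If $v = w$, use the cells $(v,i,\gamma)$ and $(v,i',\gamma')$. Otherwise use $([v,w,1]^-,i,\gamma)$ and $([v,w,1]^+,i',\gamma')$. Thus $U'_0$ and $U'_1$ are adjacent compatible bricks. Their partners $U_0$ and $U_1$ are also adjacent, since $U$ is connected.

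\emph{Adjacency with a neighbour $W'$ is correct.} Let $(i,i') \in P(U,W)$, say $(i,i') = e_{P(U,W)}(j)$. Given $m$-slices $U'[c]$ and $W'[c']$, by compatibility there are adjacent vertices $v \in U'[c]$ and $w \in W'[c']$. The tail and head of the $j$th link from $v$ to $w$ show that $U'_i[c\gamma]$ is adjacent to $W'_{i'}[c'\gamma']$ for all $\gamma, \gamma'$. Conversely, suppose that $U'_i$ is adjacent to $W'_{i'}$. By \ref{K2}, this is witnessed by the tail and head of a link from $U'$ to $W'$ or from $W'$ to $U'$. In either case the definition of $f$ gives $(i,i') \in P(U,W)$.

The definition of a matching is symmetric, so the final statement follows.
\end{proof}

\begin{lem} \label{l:refine}
Let $\mathcal{U}$ be a finite set of bricks on one side of a matching, and let $n \in \N$. After finitely many slicings and splittings, there is $m \geq n$ such that every brick on that side contained in $\bigcup \mathcal{U}$ is a single $m$-cell of depth $m$.
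\end{lem}
\begin{proof}
We may assume that $\mathcal{U}$ is $\Omega$-invariant. Choose $m \geq n$ such that the bricks of $\mathcal{U}$ and their neighbours have depth less than $m$ and are unions of $m$-cells. Slice all of these repeatedly, until the resulting bricks have depth $m$. Now each brick $V \sub \bigcup \mathcal{U}$ has trivial stabiliser, and $V$ and its neighbours are unions of $m$-cells with depth $m$.

Suppose that $V$ contains more than one $m$-cell. Removing a leaf of a spanning tree, we write $V = V_0 \sqcup V_1$, where $V_0$ and $V_1$ are connected unions of $m$-cells. By Lemma \ref{l:bricks}\ref{i:cells}, Lemma \ref{l:split} applies to this partition. The splitting preserves the properties just listed and increases the number of bricks in $\bigcup \mathcal{U}$. So after finitely many splittings, each of these bricks is a single $m$-cell.
\end{proof}

\subsection{Passing to the limit}

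\begin{prop} \label{p:flexible}
The coloured space $M$ is flexible.
\end{prop}
\begin{proof}
Let $(U_s)_{s \in S(D)}$ and $(W_s)_{s \in S(D')}$ be the partitions given by Lemma \ref{l:star} for $D$ and $D'$. Give $U_s$ and $W_{s\beta}$ a common depth $N_s$, constant on $\Omega$-orbits and large enough for Lemma \ref{l:bricks}\ref{i:depths} to apply on both sides. Then $U_s \mapsto W_{s\beta}$ is a matching. Call its bricks \emph{initial}.

There are countably many pairs consisting of an initial brick, on either side, and an integer $n$. For each such pair in turn, apply Lemma \ref{l:refine} to $n$ and the finitely many current bricks contained in the initial brick. This gives a sequence of finer and finer matchings.

Let $x \in X_D$. The bricks containing $x$ decrease to $\{x\}$. Their partners form a decreasing sequence of non-empty compact sets, and for each $n$ these eventually lie in a single $n$-cell. So they decrease to a single point, which we call $xg$. The same construction from the other side gives an inverse to $g$. The bijection $g : X_D \to X_{D'}$ sends each brick onto its partner, so it is a homeomorphism and commutes with $\Omega$. As $\sim$ is closed, two points are adjacent exactly when their bricks are adjacent at every stage. So $g$ preserves $\sim$ in both directions.

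Suppose that $x \in U_s$. The depth of the brick containing $x$ starts at $N_s$, tends to infinity, and changes only by slicing. By the definition of slicing,
\begin{equation} \label{e:labels}
\pi_n(xg) = \pi_n(x)\,t_n \quad \text{for all } n > N_s.
\end{equation}

It follows that $g$ induces a homeomorphism $M \setminus D \to M \setminus D'$. Extend this by $\beta$ to a bijection of $M$, again called $g$. By Lemma \ref{l:star}\ref{i:converge} it is continuous at the points of $D$, and so it is a homeomorphism of the compact space $M$. It commutes with $\Omega$, and \eqref{e:labels} gives $\zeta(pg) = \zeta(p)t$ for all $p \in M \setminus D$.
\end{proof}

\begin{cor} \label{c:menger}
$M$ is homeomorphic to the Menger curve.
\end{cor}
\begin{proof}
Any bijection between finite subsets of $M$ extends to a permutation of a finite set containing $A_0$. By flexibility with $\Omega$ trivial, it extends to a homeomorphism. So $M$ is homogeneous. It is not a circle, since the homeomorphism group of a circle is not $4$-transitive. Now apply Lemma \ref{l:continuum} and Fact \ref{f:continua}(i).
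\end{proof}

\section{Proofs of the main results} \label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Robustness is necessary by Fact \ref{f:robust}. By Propositions \ref{p:cantor} and \ref{p:flexible} and Corollary \ref{c:menger}, both the Cantor set and the Menger curve can be made into flexible coloured spaces. So robustness is sufficient by Proposition \ref{p:group}. If $\Theta$ is trivial, then every group $L_T$ is free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:answer}]
Let $G = L_T$ be the group given by Proposition \ref{p:group} for $\Theta = \sym_k$. By Fact \ref{f:L}\ref{i:tree}, its finite subgroups have order at most $6$, and its involutions are conjugate into $\Theta$. So each involution has exactly $k - 2$ fixed points.

Let $H = G$ if $k = 2$, and let $H$ be a point stabiliser, acting on the remaining points, if $k = 3$. Then $H$ is sharply $2$-transitive and its involutions have no fixed points. Suppose that $H$ has a non-trivial abelian normal subgroup $R$. Then $R$ is transitive and hence regular, so $H/R$ is isomorphic to a point stabiliser of $H$ and has no involutions. Thus $R$ contains all involutions of $H$. There are infinitely many of these, as any two points are swapped by one. So $R$ has arbitrarily large finite subgroups, a contradiction. Hence $G$ is non-split.

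Now give $G$ any locally compact group topology. A non-trivial connected locally compact group contains a non-trivial one-parameter subgroup (see \cite{MZ55}), and such a subgroup is divisible. By Lemma \ref{l:quotients} the abstract group $G$ is residually finite, so it must be totally disconnected. By van Dantzig's theorem, $G$ has a compact open subgroup $C$. Suppose that $C$ is infinite. The kernel of the retraction $G \to \Theta$ is torsion-free and of finite index, so $C$ contains an element of infinite order. Its centraliser in $C$ is an infinite compact group, and so is uncountable. This contradicts Fact \ref{f:L}\ref{i:tree}. Hence $C$ is finite and $G$ is discrete.

Since $(M)^3$ is locally compact and not discrete, for $k = 3$ there is no topology as in Question \ref{q:CD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:classification}]
The listed spaces have the required groups, by Corollary \ref{c:answer} and the action of $\PGL_2(\mathbb{R})$ on the circle.

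Conversely, suppose that $\Homeo(M)$ is $2$-transitive. It preserves the partition of $M$ into components, so $M$ is totally disconnected or connected. In the first case $M$ is the Cantor set, since an infinite homogeneous compact space has no isolated points. In the second case $M$ is the circle or the Menger curve, by Fact \ref{f:continua}.

It remains to show that no group $G$ of homeomorphisms of $\mathbb{R}/\mathbb{Z}$ is sharply $2$-transitive. Suppose otherwise, and take distinct points $p_1, p_2$ and non-trivial elements $g_i \in G$ fixing $p_i$. Each $g_i$ has exactly one fixed point, so it preserves orientation. After replacing $g_i$ by its inverse if necessary, it has a lift $f_i : \mathbb{R} \to \mathbb{R}$ with $f_i(x) \geq x$ for all $x$, and with equality exactly over $p_i$. The function $f_1 - f_2$ is continuous and $1$-periodic, negative over $p_1$ and positive over $p_2$. So it vanishes over at least two points of the circle. Then $g_1$ and $g_2$ agree at two points, so $g_1 = g_2$, a contradiction.
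\end{proof}

\section{Further questions} \label{s:questions}

Our method uses the fact that fixed points in the Menger curve can be destroyed on arbitrarily small scales. On a manifold, the fixed point index prevents this.

\begin{question}
Is every sharply $3$-transitive group of homeomorphisms of a closed connected manifold topologically conjugate to $\PGL_2(\mathbb{R})$ or $\PGL_2(\mathbb{C})$ acting on its projective line?
\end{question}

\begin{question}
Does Theorem \ref{t:main} hold for the Menger compacta of dimension at least $2$?
\end{question}

The proof of Proposition \ref{p:group} uses a well-ordering of the continuum.

\begin{question}
Is there a sharply $2$- or $3$-transitive group of homeomorphisms of the Menger curve which is a Borel subset of the homeomorphism group?
\end{question}

Finally, for every $k$, Theorem \ref{t:main} gives a free group of homeomorphisms of $M$ which acts freely on $(M)^k$ with finitely many orbits. Being uncountable, it does not act properly discontinuously. So our results do not decide the question, going back to Mess, of whether a locally compact group can act properly and cocompactly on $(M)^k$ for some perfect compact metrisable $M$ and some $k \geq 4$ (\cite[Question 1.2]{CD14}).

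\end{document}
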